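\documentclass{amsart}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\hook}{\lrcorner \,}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Vol}{\mathrm{Vol}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\trc}{\tr_{\bC}}
\newcommand{\hrho}{\hat\rho}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Half-flat structures on the boundary of three-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The boundary of a manifold with a parallel $\G_2$-structure carries a
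  half-flat $\SU(3)$-structure $(\omega,\rho)$. In Donaldson's boundary
  value problem, only the three-form $\rho$ is prescribed. We solve the
  uniqueness problem for all three-convex domains in $\bR^7$: such a
  domain is the only compact $\G_2$-manifold, of any topology, with its
  boundary three-form. These domains can be far from convex, and every
  finitely presented group is the fundamental group of one of them. We
  also show that three-convex hypersurfaces in $\bR^7$, and star-shaped
  hypersurfaces in $\G_2$-cones, can be recovered from their almost
  complex structures. The main tools are Reilly's formula and a sharp
  inequality for Hermitian $3\times 3$ matrices.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}
An $\SU(3)$-structure on a six-manifold $N$ is described by a two-form
$\omega$ and a three-form $\rho$, and it is half-flat if
\[
  d\rho=0\;,\quad d(\omega\wedge\omega)=0.
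\]
These equations hold on every oriented hypersurface of a
\emph{$\G_2$-manifold}, by which we mean a seven-manifold with a
parallel $\G_2$-structure $\varphi$. Hitchin's evolution equations
\cite{Hi1} reconstruct $\varphi$ near the hypersurface from the pair
$(\omega,\rho)$. This has motivated the search for half-flat
structures, in particular the classifications on Lie groups by Conti
\cite{C} and by Freibert and Schulte-Hengesbach \cite{FS}. The
evolution is only local, however. The global question is which
half-flat structures actually bound a compact $\G_2$-manifold.

Donaldson \cite{D1,D2,D3} has put this question into the form of a
boundary value problem in which $\rho$ is given and $\omega$ is
unknown. Let $N$ be closed and oriented. We call a compact
$\G_2$-manifold $(W,\varphi)$ without closed components a
\emph{filling} of $(N,\rho)$ if $\partial W=N$ as oriented manifolds
and $\varphi$ pulls back to $\rho$. Everything is assumed to be smooth
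up to the boundary. When $W$ and a relative cohomology class are fixed,
the problem is elliptic modulo diffeomorphisms, and a solution is
locally unique if a certain finite-dimensional space vanishes
\cite{D2}. The global existence and uniqueness questions are raised in
\cite[Section 3.1]{D3}.

The difficulty is that $\rho$ does not determine the metric of the
boundary. It fixes an almost complex structure and a volume form, and
leaves the metric free to vary at each point in the non-compact space
$\SL(3,\bC)/\SU(3)$. In contrast, the Riemannian rigidity theorems for
Euclidean domains, such as those in \cite{R2}, \cite{ST} and
\cite{CHZ}, start from a hypothesis on the boundary metric and the mean
curvature. Moreover, fillings are not unique in general. The disc
bundles of different radii in the Bryant--Salamon manifold
$\Lambda^2_-S^4$ \cite{BS} all have the same boundary three-form after
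rescaling.

In this article, we prove global uniqueness for a class of domains in
which neither convexity nor simple topology is required. Let
$\varphi_0$ be the standard three-form on $\bR^7$. An oriented immersed
hypersurface of $\bR^7$ is \emph{three-convex} if its principal
curvatures $\kappa_1\le\dots\le\kappa_6$ satisfy
\[
  \kappa_1+\kappa_2+\kappa_3\ge 0
\]
everywhere. A compact domain with smooth boundary is three-convex if
its boundary is, the signs being such that the unit ball has
$\kappa_i=1$. Our results are the following two theorems.

\begin{theorem}
  \label{filling_theorem}
  Let $N$ be a closed oriented six-manifold, let $x\colon N\to\bR^7$ be
  a three-convex immersion and let $(W,\varphi)$ be any filling of
  $(N,x^*\varphi_0)$.
  \begin{enumerate}[(a)]
  \item The map $x$ extends to an immersion $f\colon W\to\bR^7$ with
    $\varphi=f^*\varphi_0$. In particular, $W$ is flat, and $W$ and $x$
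    induce the same half-flat structure on $N$.
  \item If $x$ is the inclusion of the boundary of a three-convex
    domain $\Omega$, then $f$ is an isomorphism from $(W,\varphi)$ onto
    $(\Omega,\varphi_0)$.
  \end{enumerate}
\end{theorem}

Nothing is assumed about the topology of $W$, the cohomology class of
$\varphi$ or the size of the curvature. Three-convex domains are
plentiful. A thin tube around any closed surface in $\bR^7$ is
three-convex, since four of its principal curvatures are large and the
other two are bounded. More generally, Sha \cite{Sh} has shown that
strict three-convexity can be preserved when handles of index at most
two are attached. Thus every domain built from such handles is isotopic
to one to which Theorem \ref{filling_theorem} applies, and every
finitely presented group occurs as a fundamental group.

The second theorem concerns the almost complex structure which Calabi
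\cite{Ca} constructed on oriented hypersurfaces of $\bR^7$, and which
exists on those of any $\G_2$-manifold. A \emph{$\G_2$-cone} is the cone
$(0,\infty)\times\Sigma$ over a closed connected nearly K\"ahler
six-manifold $\Sigma$, with its parallel $\G_2$-structure. A
hypersurface in it is \emph{star-shaped} if it is a graph over
$\Sigma$, and it is then oriented by the outward normal. A
\emph{homothety} is a diffeomorphism which preserves the three-form up
to a positive constant factor.

\begin{theorem}
  \label{J_theorem}
  Let $h\colon N_1\to N_2$ be a diffeomorphism between closed connected
  hypersurfaces which preserves the induced almost complex structures.
  \begin{enumerate}[(a)]
  \item If $N_1$ and $N_2$ are the boundaries of compact domains in
    $\bR^7$ and $N_1$ is three-convex, then $h$ extends to a homothety
    of $\bR^7$.
  \item If $N_1$ and $N_2$ are star-shaped in $\G_2$-cones $C_1$ and
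    $C_2$, then $h$ extends to a homothety $C_1\to C_2$, possibly after
    a change of the vertex in the case $C_1=\bR^7\setminus\{0\}$.
  \end{enumerate}
\end{theorem}

Theorem \ref{filling_theorem} is proved in section \ref{sec:obst}. We
extend $x$ harmonically and apply Reilly's formula \cite{Re}, a method
used by Ros \cite{R2} for isometric immersions. We also rely on
Donaldson's observation \cite[Proposition 1]{D3} that $\rho$ controls
the Hermitian part of the second fundamental form. The new point is that,
although the boundary metric is unknown, all of its derivatives drop out
of the boundary term. What remains is linear in the second fundamental
form of $x$, and it has a sign for every possible boundary metric when
$x$ is three-convex. The matrix inequality behind this is proved in the
appendix. The argument does not reach the larger class of all boundary
data which are mean-convex in the sense of \cite{D3}, and we do not
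settle the uniqueness problem in that class.

In section \ref{sec:hyper}, we prove Theorem \ref{J_theorem} and two
secondary results on fillings with $b_4=0$. One is a lower bound for the
volume. The other says that the three-form of a nearly K\"ahler
manifold different from the round sphere has no such filling.

\section{Preliminaries}
\label{prelim}
We collect the required formulas and fix the signs. More details can be
found in \cite{Hi2} and \cite{D3}.

\subsection{Stable forms in dimension six}
A three-form $\rho$ on an oriented six-dimensional vector space is
\emph{definite} if it equals $\mathrm{Re}(dz_1\wedge dz_2\wedge dz_3)$
in some oriented complex coordinates. It determines the complex
structure $J$, the form
$\hrho=\mathrm{Im}(dz_1\wedge dz_2\wedge dz_3)$ and the volume form
$\vol=\frac14\rho\wedge\hrho$. An \emph{$\SU(3)$-structure} is a pair
$(\omega,\rho)$ where $\omega$ is a positive $(1,1)$-form with
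$\frac16\omega^3=\vol$. Its metric $g$ is given by
$\omega=g(J\cdot,\cdot)$, and we write $\sigma=\frac12\omega^2$.

The real trace of an endomorphism is denoted by $\tr$. For a Hermitian
endomorphism, $\trc=\frac12\tr$ and $\det$ are the complex trace and
determinant. If $(\omega_0,\rho)$ and $(\omega,\rho)$ are
$\SU(3)$-structures with the same three-form and orientation, then
their metrics are related by
\begin{equation}
  \label{mu}
  g=g_0(\mu\,\cdot,\cdot),\qquad \mu \text{ Hermitian and positive
  definite},\qquad \det\mu=1.
\end{equation}

\subsection{Half-flat structures on hypersurfaces}
Let $N$ be an oriented hypersurface in a $\G_2$-manifold with forms
$\varphi$ and $\psi=*\varphi$. Let $\nu$ be the unit normal which,
followed by an oriented basis of $TN$, gives an oriented basis. For a
boundary this is the outward normal. Along $N$,
\begin{equation}
  \label{split}
  \varphi=\nu^\flat\wedge\omega+\rho,\qquad
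  \psi=\sigma-\nu^\flat\wedge\hrho
\end{equation}
for an $\SU(3)$-structure $(\omega,\rho)$. It is half-flat, since
$\varphi$ and $\psi$ are closed.

Let $A=\nabla\nu$ be the shape operator and $H=\tr A$. For a form
$\alpha$, put
$(A\cdot\alpha)(X_1,\dots,X_k)=\sum_i\alpha(X_1,\dots,AX_i,\dots,X_k)$.
Differentiating $\omega=\nu\hook\varphi$ and $\hrho=-\nu\hook\psi$, with
$\varphi$ and $\psi$ parallel, we obtain
\begin{equation}
  \label{structure}
  d\omega=A\cdot\rho,\qquad d\hrho=-A\cdot\sigma .
\end{equation}
The next lemma is a reformulation of formulas in \cite[Section 2.2]{D3}.

\begin{lemma}
  \label{shape}
  \begin{enumerate}[(i)]
  \item If $K$ is a Hermitian endomorphism of $TN$ and
    $\alpha=g(JK\cdot,\cdot)$, then
    \begin{equation}
      \label{trace}
      -\alpha\wedge d\hrho=\big(H\trc K-\tr(AK)\big)\,\vol .
    \end{equation}
  \item The shape operator is determined by $(\omega,\rho)$.
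  \end{enumerate}
\end{lemma}
\begin{proof}
  Write $A=P+S$, where $P$ commutes and $S$ anticommutes with $J$. Then
  $S\cdot\omega=0$, so $d\hrho=-P\cdot\sigma$. Choose a unitary basis
  in which $P$ is diagonal with entries $p_1,p_2,p_3$, and let
  $\eta_1,\eta_2,\eta_3$ be the area forms of the coordinate lines. As
  $H=2(p_1+p_2+p_3)$, we get
  \[
    -d\hrho=\sum_{(j,k,l)\text{ cyclic}}(H-2p_j)\,\eta_k\wedge\eta_l .
  \]
  This gives (i), because $\tr(SK)=0$, and it also shows that $P$ is
  determined by $(\omega,\rho)$. Then $S\cdot\rho$ is determined by
  \eqref{structure}. The stabilizer of $\rho$ has Lie algebra
  $\mathfrak{sl}(3,\bC)$, which contains no non-zero antilinear map, so
  $S$ is determined as well.
\end{proof}

For a function $u$ on $N$, let $d^cu=-du\circ J$. Then
$*du=d^cu\wedge\sigma$. Since $\sigma$ is closed, the Laplacian
$\Delta=\mathrm{div}\,\nabla$ of a half-flat structure is given by
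\begin{equation}
  \label{laplace}
  (\Delta u)\,\vol=dd^cu\wedge\sigma .
\end{equation}
Note that $dd^cu$ depends only on $\rho$ and the orientation.

\section{Obstruction theory for fillings}
\label{sec:obst}
Let $x\colon N\to\bR^7$ be an immersion of a closed oriented
six-manifold and let $\rho=x^*\varphi_0$. We write
$\omega_0,g_0,\nu_0,A_0$ for the objects induced by $x$, and we regard
tangent vectors of $N$ as vectors in $\bR^7$ by means of $dx$. The
Euclidean inner product is $\la\cdot,\cdot\ra$, and the cross product is
defined by $\varphi_0(X,Y,Z)=\la X,Y\times Z\ra$. We shall use that
$|Y\times Z|=|Y||Z|$ for orthogonal vectors and that
$Y\times JY=|Y|^2\nu_0$ for tangent vectors.

Fix a point of $N$ and a $g_0$-orthonormal basis $e_1,\dots,e_6$. For an
endomorphism $\mu$ as in \eqref{mu}, a vector $n\in\bR^7$ and a
$g_0$-symmetric endomorphism $Q$, define
\begin{align}
  H_\mu(Q)&:=\tfrac12\big(\tr Q\,\trc\mu-\tr(Q\mu)\big),\notag\\
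  \Lambda_\mu(Q)&:=\sum_{i=1}^6Qe_i\times J\mu^{-1}e_i\in\bR^7,\notag\\
  L_{\mu,n}(Q)&:=H_\mu(Q)\big(|n|^2+\trc\mu^{-1}\big)-2\tr Q
     -2\la n,\Lambda_\mu(Q)\ra .\label{defL}
\end{align}
All three expressions are linear in $Q$ and independent of the basis.
The following identity holds without any assumption on the principal
curvatures.

\begin{proposition}
  \label{identity}
  Let $(W,\varphi)$ be a filling of $(N,\rho)$, and let
  $g=g_0(\mu\,\cdot,\cdot)$ be the metric which it induces on $N$. Let
  $f\colon W\to\bR^7$ be the harmonic extension of $x$, and let
  $n=\partial_\nu f$ be its outward normal derivative. Then
  \begin{equation}
    \label{main}
    \int_W|\nabla df|^2+\int_NL_{\mu,n}(A_0)\,\vol=0 .
  \end{equation}
\end{proposition}
\begin{proof}
  Let $\omega,A,H,\Delta$ be the objects which $W$ induces on $N$.
  Reilly's formula \cite{Re} states that every smooth function $u$ on
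  $W$ satisfies
  \[
    \int_W(\Delta_Wu)^2-|\nabla du|^2-\mathrm{Ric}(\nabla u,\nabla u)
    =\int_N\Big(H(\partial_\nu u)^2+2\,\partial_\nu u\,\Delta u
      +g(A\nabla^Nu,\nabla^Nu)\Big)\vol .
  \]
  A $\G_2$-manifold is Ricci-flat. We apply the formula to the seven
  components of $f$ and add the results. Since
  $\sum_adx_a\otimes dx_a=g_0=g(\mu^{-1}\cdot,\cdot)$, this yields
  \begin{equation}
    \label{reilly}
    \int_W|\nabla df|^2+\int_N\Big(H|n|^2+2\la n,\Delta x\ra
      +\tr(A\mu^{-1})\Big)\vol=0 .
  \end{equation}

  The forms $d\hrho$ and $\vol$ are the same for $(\omega,\rho)$ and
  for $(\omega_0,\rho)$. Hence the left hand side of \eqref{trace} can
  be evaluated with either structure. The form $\alpha=\omega$
  corresponds to $K=\id$ for $g$ and to $K=\mu$ for $g_0$. The form
  $\alpha=\omega_0$ corresponds to $K=\mu^{-1}$ for $g$ and to $K=\id$
  for $g_0$. The two resulting identities are
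  \begin{equation}
    \label{twotraces}
    H=H_\mu(A_0),\qquad \tr(A\mu^{-1})=H\trc\mu^{-1}-2\tr A_0 .
  \end{equation}

  It remains to compute $\Delta x$. For $a\in\bR^7$ and
  $u=\la a,x\ra$, we have
  $d^cu(X)=-\la a,JX\ra=\varphi_0(\nu_0,a,X)$. Therefore
  \[
    dd^cu(X,Y)=\varphi_0(A_0X,a,Y)-\varphi_0(A_0Y,a,X)
      =-\la a,A_0X\times Y+X\times A_0Y\ra .
  \]
  Let $v_1,v_2,v_3$ be a $g_0$-unitary basis with $\mu v_j=\mu_jv_j$.
  The vectors $\mu_j^{-1/2}v_j$ form a $g$-unitary basis, so
  \eqref{laplace} gives
  \begin{equation}
    \label{deltax}
    \Delta x=-\sum_{j=1}^3\mu_j^{-1}
      \big(A_0v_j\times Jv_j+v_j\times A_0Jv_j\big)=-\Lambda_\mu(A_0).
  \end{equation}
  Inserting \eqref{twotraces} and \eqref{deltax} into \eqref{reilly}
  proves \eqref{main}.
\end{proof}

We now determine the sign of the boundary term. For a $g_0$-unit tangent
vector $v$, let $\pi_v$ be the orthogonal projection onto the real line
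$\bR v$.

\begin{lemma}
  \label{rays}
  For all $\mu$, $n$ and $v$, the following inequalities hold.
  \begin{enumerate}[(i)]
  \item $L_{\mu,n}(\pi_v)\ge0$.
  \item $L_{\mu,n}(\id-3\pi_v)\ge0$, and equality implies $\mu=\id$ and
    $n=\nu_0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Put $T=\trc\mu^{-1}$. Completing the square in \eqref{defL} gives
  \begin{equation}
    \label{square}
    H_\mu(Q)\,L_{\mu,n}(Q)=|H_\mu(Q)\,n-\Lambda_\mu(Q)|^2+D(Q),
  \end{equation}
  where
  \[
    D(Q):=T H_\mu(Q)^2-2H_\mu(Q)\tr Q-|\Lambda_\mu(Q)|^2 .
  \]
  With respect to the decomposition $\bC v\oplus(\bC v)^\perp$, write
  \begin{equation}
    \label{block}
    \mu=\begin{pmatrix}s&b^*\\ b&C\end{pmatrix},
  \end{equation}
  and denote the eigenvalues of the $2\times2$ block $C$ by
  $a\pm\delta$, with $\delta\ge0$. As $\det\mu=1$, the cofactor formula
  shows that
  \begin{equation}
    \label{cofactor}
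    y:=\la v,\mu^{-1}v\ra=a^2-\delta^2,\qquad T=2as+y-|b|^2 .
  \end{equation}
  The Cayley--Hamilton theorem reads
  $\mu^{-2}=T\mu^{-1}-(\trc\mu)\,\id+\mu$, and $\trc\mu=s+2a$. Hence
  $|\mu^{-1}v|^2=Ty-2a$. The vector $J\mu^{-1}v$ is orthogonal to $v$,
  so $\Lambda_\mu(\pi_v)=v\times J\mu^{-1}v$ satisfies
  \begin{equation}
    \label{norms}
    |\Lambda_\mu(\pi_v)|^2=Ty-2a,\qquad
    \la\Lambda_\mu(\pi_v),\nu_0\ra=\omega_0(v,J\mu^{-1}v)=y .
  \end{equation}

  For $Q=\pi_v$, we have $\tr Q=1$ and $H_\mu(Q)=a>0$. Thus
  $D(Q)=Ta^2-2a-(Ty-2a)=T\delta^2\ge0$, which proves (i).

  For $Q=\id-3\pi_v$, we have $\tr Q=3$ and $H_\mu(Q)=a+2s>0$. Computing
  in an eigenbasis of $\mu$ shows that $\Lambda_\mu(\id)=2T\nu_0$. By
  \eqref{norms},
  \[
    |\Lambda_\mu(Q)|^2=4T^2-12Ty+9(Ty-2a)=4T^2-3Ty-18a .
  \]
  Together with \eqref{cofactor}, this gives
  \begin{align*}
    D(Q)&=T\big((a+2s)^2-4T+3y\big)+12(a-s)\\
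        &=T\big(\delta^2+4|b|^2-4s(a-s)\big)+12(a-s).
  \end{align*}
  By Lemma \ref{matrix} of the appendix, this is non-negative and
  vanishes only if $\mu=\id$. In that case, $H_\mu(Q)=3$ and
  $\Lambda_\mu(Q)=3\nu_0$, so the right hand side of \eqref{square}
  vanishes only if $n=\nu_0$. This proves (ii).
\end{proof}

\begin{proposition}
  \label{positive}
  Let $Q$ be a $g_0$-symmetric endomorphism with eigenvalues
  $\kappa_1\le\dots\le\kappa_6$.
  \begin{enumerate}[(i)]
  \item If $\kappa_1+\kappa_2+\kappa_3\ge0$, then $L_{\mu,n}(Q)\ge0$
    for all $\mu$ and $n$.
  \item If $\kappa_1+\kappa_2+\kappa_3>0$ and $L_{\mu,n}(Q)=0$, then
    $\mu=\id$ and $n=\nu_0$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let $\pi_1,\dots,\pi_6$ be the projections onto the vectors of an
  orthonormal eigenbasis. Comparing eigenvalues, we see that
  \[
    Q=\sum_{i=1}^2\frac{\kappa_3-\kappa_i}{3}\,(\id-3\pi_i)
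      +\frac{\kappa_1+\kappa_2+\kappa_3}{3}\,\big((\id-3\pi_3)+3\pi_3\big)
      +\sum_{i=4}^6(\kappa_i-\kappa_3)\,\pi_i .
  \]
  All coefficients are non-negative, and in case (ii) the coefficient
  of $\id-3\pi_3$ is positive. Since $L_{\mu,n}$ is linear, both
  statements follow from Lemma \ref{rays}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{filling_theorem}]
  Let $f$ be the harmonic extension of $x$. By Proposition
  \ref{positive}, both integrands in \eqref{main} are non-negative.
  Hence $\nabla df=0$ on $W$ and $L_{\mu,n}(A_0)=0$ on $N$. In
  particular, the three-form $f^*\varphi_0$ is parallel.

  On any component of $N$, choose a point $q$ at which $|x|$ is maximal.
  There $A_0$ is definite, and three-convexity forces it to be positive
  definite. Proposition \ref{positive} (ii) shows that
  $\omega=\omega_0$ and $df(\nu)=\nu_0$ at $q$. By \eqref{split}, the
  forms $f^*\varphi_0$ and $\varphi$ agree at $q$. Both are parallel and
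  every component of $W$ meets $N$, so they agree everywhere. Thus $f$
  is an orientation-preserving local isometry, which proves (a).

  In the situation of (b), the number of preimages under $f$ of a point
  of $\bR^7\setminus\partial\Omega$ is the winding number of
  $\partial\Omega$ around that point. It is one inside $\Omega$ and zero
  outside. As $f$ is an open map on the interior of $W$, no interior
  point is mapped to $\partial\Omega$. Hence $f$ is a bijection onto
  $\Omega$, and therefore a diffeomorphism.
\end{proof}

The number three in Lemma \ref{rays} (ii) cannot be increased. Indeed,
let $Q=\id-k\pi_v$ with $3<k<4$, and let
$\mu=\mathrm{diag}(a^{-2},a,a)$ in \eqref{block}. Then
$H_\mu(Q)=(4-k)a+2a^{-2}$ is positive, whereas
$D(Q)=(12-4k)a^4+O(a)$ is negative for large $a$. By \eqref{square},
$L_{\mu,n}(Q)$ is then negative for a suitable $n$. This marks the limit
of the method. It does not produce a second filling.

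\section{Closed stable three-forms on hypersurfaces}
\label{sec:hyper}
In this section, we ask to what extent a hypersurface is determined by
its almost complex structure. The first step is to recover the
three-form.

\begin{lemma}
  \label{scale}
  Let $(\omega_1,\rho_1)$ and $(\omega_2,\rho_2)$ be half-flat
  structures on a closed connected manifold which induce the same almost
  complex structure. If $\rho_1$ is exact, then $\rho_2=c\rho_1$ for a
  real constant $c\ne0$.
\end{lemma}
\begin{proof}
  The $(3,0)$-forms $\Psi_j=\rho_j+i\hrho_j$ satisfy $\Psi_2=c\Psi_1$
  for a nowhere vanishing complex function $c$. The form
  $d\Psi_j=i\,d\hrho_j$ is imaginary and has no $(1,3)$-part, so it is
  of type $(2,2)$. The $(3,1)$-part of
  $d\Psi_2=dc\wedge\Psi_1+c\,d\Psi_1$ now gives $\bar\partial c=0$.
  Hence $dc\circ J=i\,dc$ is closed, and $c$ is harmonic by
  \eqref{laplace}. It is therefore constant, and $d\rho_2=0$ becomes
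  $(\mathrm{Im}\,c)\,d\hrho_1=0$. Finally, $d\hrho_1$ does not vanish
  identically, since $\rho_1$ is exact and $\int\rho_1\wedge\hrho_1>0$.
\end{proof}

On a $\G_2$-cone, the Euler field $E=r\partial_r$ satisfies
$\nabla E=\id$. Consequently, $3\varphi=d(E\hook\varphi)$ and
$4\psi=d(E\hook\psi)$. On a star-shaped hypersurface, write
$E=p\nu+E^\top$ with $E^\top$ tangent and $p>0$. The pull-back of
$\frac13E\hook\varphi$ is
\begin{equation}
  \label{primitive}
  B=\tfrac13\big(p\,\omega+E^\top\hook\rho\big).
\end{equation}
Thus $\rho=dB$, the $(1,1)$-part of $B$ is $\frac13p\,\omega$, and
$\sigma$ is exact. In part (b) of the following proof, these facts lead
to an integral formula which plays the role of the one in Herglotz's
proof \cite{He} of the rigidity of convex surfaces.

\begin{proof}[Proof of Theorem \ref{J_theorem}]
  We identify both hypersurfaces with one manifold $N$ by means of $h$.
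  By Lemma \ref{scale}, $\rho_2=c\rho_1$ for a real constant $c\neq0$.

  (a) The shape operator of $N_1$ has non-negative trace on every
  four-plane. Evaluating \eqref{trace} in an eigenbasis of $K$, we see
  that $-\alpha\wedge d\hrho_1\ge0$ for every positive $(1,1)$-form
  $\alpha$. On the other hand, $N_2$ has positive mean curvature at a
  point farthest from the origin, and there
  $-c\,\omega_2\wedge d\hrho_1=-\omega_2\wedge d\hrho_2>0$. Hence $c>0$,
  and after a dilation of $N_2$ we may assume that $c=1$. The domain
  bounded by $N_2$ is then a connected filling of $(N_1,\rho_1)$. By
  Theorem \ref{filling_theorem}, $h^{-1}$ extends to a map on this
  domain which preserves $\varphi_0$. Such a map is the restriction of
  an element of $\G_2\ltimes\bR^7$.

  (b) Let $B_1,B_2$ be the forms \eqref{primitive}. As $B_2-cB_1$ is
  closed and $\sigma_2$ is exact, we have
  $\int B_2\wedge\sigma_2=c\int B_1\wedge\sigma_2$. Both integrals are
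  positive, so $c>0$, and after a dilation we may again assume that
  $c=1$. Write $g_2=g_1(\mu\,\cdot,\cdot)$. Since $B_1-B_2$ is closed
  and $\sigma_2-\sigma_1$ is exact,
  \[
    0=3\int_N(B_1-B_2)\wedge(\sigma_2-\sigma_1)
     =\int_N\Big(p_1\big(\trc\mu^{-1}-3\big)+p_2\big(\trc\mu-3\big)\Big)\vol .
  \]
  As $\det\mu=1$, both traces are at least three, with equality only for
  $\mu=\id$. Hence $\omega_1=\omega_2$, and the shape operators agree by
  Lemma \ref{shape} (ii).

  The bundles $TC_1|_N$ and $TC_2|_N$ are therefore identified with
  $\bR\nu\oplus TN$, together with their connections. As
  $\nabla_XE_j=X$, the section $V=E_1-E_2$ is parallel along $N$.
  Suppose that $V\ne0$. The curvature of $C_1$ satisfies
  $R(E_1,\cdot)=0$, so parallel transport along the rays extends $V$ to
  a parallel vector field on $C_1$. The restriction $u$ of the function
  $\la V,E_1\ra$ to the link $\Sigma$ is then a non-zero solution of
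  $\nabla du=-u\,g_\Sigma$. By Obata's theorem \cite{O}, $\Sigma$ is the
  unit sphere, so $C_1=\bR^7\setminus\{0\}$ and $V$ is a constant
  vector. We move the vertex to the point $V$, which replaces $E_1$ by
  $E_2$. The hypersurface remains star-shaped, because $p_2>0$ makes
  the new radial projection a covering of $S^6$.

  We may thus assume that $E_1=E_2$, and hence that $B_1=B_2$. The
  dilations of $C_j$ applied to $N$ give a diffeomorphism
  $(0,\infty)\times N\to C_j$, $(t,q)\mapsto t\cdot q$, which pulls
  $\varphi_j$ back to $d(t^3B_j)$. Composing one of these
  diffeomorphisms with the inverse of the other gives the required
  extension of $h$.
\end{proof}

The same pairing of two-forms and four-forms restricts the fillings of
many three-forms which do not come from $\bR^7$. For a two-form $B$ on
$(N,\rho)$, define the function $\det B$ by
$(B^{1,1})^3=6\det B\,\vol$. It depends only on $B$, $\rho$ and the
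orientation.

\begin{proposition}
  \label{volume}
  Let $\rho=dB$ be a definite three-form on a closed oriented
  six-manifold $N$ such that $B^{1,1}$ is positive. Then every filling
  $(W,\varphi)$ with $b_4(W)=0$ satisfies
  \[
    \Vol(W)\ge\frac37\int_N(\det B)^{1/3}\,\vol .
  \]
  In particular, if $N$ is star-shaped in a $\G_2$-cone, then $\Vol(W)$
  is at least the volume enclosed by $N$ in the cone.
\end{proposition}
\begin{proof}
  Write $\psi=d\chi$. Applying Stokes' theorem on $W$ and then on $N$,
  we find
  \[
    7\,\Vol(W)=\int_W\varphi\wedge d\chi=-\int_NdB\wedge\chi
      =\int_NB\wedge\sigma .
  \]
  The last integrand is $\vol$ times the sum of the three eigenvalues of
  $B^{1,1}$ with respect to $\omega$. Their product is $\det B$, so
  their sum is at least $3(\det B)^{1/3}$. For the form
  \eqref{primitive}, the bound equals $\frac17\int_Np\,\vol$, which is
  the enclosed volume by the divergence theorem.
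\end{proof}

Donaldson \cite[Section 3.3]{D3} derived an upper bound for the volume of
a filling from the Heintze--Karcher inequality. For nearly K\"ahler
manifolds, the two bounds coincide.

\begin{proposition}
  \label{nk}
  Let $(N,\omega_0,\rho)$ be a closed connected nearly K\"ahler
  six-manifold, that is, $d\omega_0=3\rho$ and $d\hrho=-2\omega_0^2$. If
  $(N,\rho)$ has a filling $W$ with $b_4(W)=0$, then $N$ is the round
  sphere and $W$ is the flat unit ball.
\end{proposition}
\begin{proof}
  Proposition \ref{volume} with $B=\frac13\omega_0$ gives
  $7\,\Vol(W)\ge\Vol(N)$. Let $g_0(\mu\,\cdot,\cdot)$ be the metric
  induced by $W$. By \eqref{trace}, the mean curvature satisfies
  $2H\,\vol=2\,\omega\wedge\omega_0^2$, so $H=2\trc\mu\ge6$. A compact
  connected seven-manifold with non-negative Ricci curvature and
  boundary of positive mean curvature satisfies
  $7\,\Vol(W)\le\int_N6H^{-1}\vol$, with equality only for a Euclidean
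  ball \cite[Theorem 1]{R1}. Hence equality holds throughout, $\mu=\id$,
  and $W$ is the unit ball.
\end{proof}

For example, the left-invariant nearly K\"ahler three-form on the
decomposable Lie group $\SU(2)\times\SU(2)$ has no filling with
$b_4=0$. The hypothesis on $b_4$ cannot be dropped from Proposition
\ref{nk}, since the Bryant--Salamon disc bundles mentioned in the
introduction fill the nearly K\"ahler three-form of $\bC P^3$.

\section{Appendix}
Here we prove the inequality used in Lemma \ref{rays}. Let $\mu$ be a
Hermitian $3\times3$ matrix, written in the block form \eqref{block},
where $C$ has the eigenvalues $a\pm\delta$ with $\delta\ge0$. We no
longer assume that $\det\mu=1$. The second elementary symmetric function
of the eigenvalues of $\mu$ is
\[
  e_2(\mu)=2as+a^2-\delta^2-|b|^2 ,
\]
and it equals $\trc\mu^{-1}$ when $\det\mu=1$.

\begin{lemma}
  \label{matrix}
  If $\mu$ is positive semidefinite, then
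  \[
    F(\mu):=e_2(\mu)\big(\delta^2+4|b|^2-4s(a-s)\big)+12(a-s)\det\mu\ge0 .
  \]
  If $\mu$ is positive definite, equality holds only for multiples of
  the identity.
\end{lemma}
\begin{proof}
  Suppose first that $\det\mu=0$. We claim that $|b|^2\ge s(a-\delta)$.
  This is trivial if $a=\delta$. Otherwise $C$ is positive definite, and
  $\det\mu=0$ gives $s=b^*C^{-1}b\le|b|^2/(a-\delta)$. Since
  $e_2(\mu)\ge0$, the claim implies
  \[
    F(\mu)\ge e_2(\mu)\,(\delta-2s)^2\ge0 .
  \]

  Next, let $\mu$ be positive definite with $b=0$, so that
  $0\le\delta<a$. For fixed $s$ and $a$,
  \[
    F=(2as+a^2-\delta^2)\big(\delta^2-4s(a-s)\big)+12s(a-s)(a^2-\delta^2)
  \]
  is a strictly concave quadratic function of $\delta^2\in[0,a^2]$. At
  $\delta=0$ its value is $8as(a-s)^2$, and at $\delta=a$ it is
  non-negative by the first case. Hence $F(\mu)\ge0$, with equality only
  if $\delta=0$ and $a=s$.

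  Finally, let $\mu$ be positive definite with $b\ne0$, and let $\mu_t$
  be obtained from $\mu$ by replacing $b$ with $\sqrt t\,b$. Then
  $\mu_t$ is positive definite for $0\le t<t_0$, and positive
  semidefinite and singular for $t=t_0$, where
  $t_0=s/(b^*C^{-1}b)>1$. Both $e_2(\mu_t)$ and $\det\mu_t$ are affine
  in $t$, and $F(\mu_t)$ is a quadratic polynomial in $t$ with leading
  coefficient $-4|b|^4<0$. It is non-negative at $t=0$ and at $t=t_0$ by
  the previous two cases. Therefore it is positive at $t=1$.
\end{proof}

\end{document}
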